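\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\A{\mathcal A}\def\C{\mathcal C}\def\LL{\mathcal L}\def\N{\mathcal N}
\def\PP{\mathcal P}\def\X{\mathcal X}\def\Y{\mathcal Y}
\def\F{\mathbb F}\def\QQ{\mathbb Q}\def\tH{\widetilde H}
\def\GO{\mathrm{GO}}\def\OO{\mathrm O}\def\SO{\mathrm{SO}}
\def\PO{\mathrm{PO}}\def\POm{\mathrm P\Omega}
\def\GU{\mathrm{GU}}\def\SU{\mathrm{SU}}\def\PSU{\mathrm{PSU}}
\DeclareMathOperator\End{End}\DeclareMathOperator\cl{cl}
\newcommand\gen[1]{\langle#1\rangle}

\title[From Quillen posets to subgroup lattices]{Homology propagation from Quillen posets to the subgroup lattices of orthogonal and unitary groups}
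\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=p^f$ with $p$ odd and $f\geq3$. For every $n\geq3$, we prove that the posets of nontrivial proper subgroups of $\POm_n^\epsilon(q)$ and $\PSU_n(q)$ have nonzero rational homology, in degrees $n-2$ and $n-1$ respectively. In the orthogonal case the class comes from the Quillen poset of $\PO_n^\epsilon(q)$ at the prime $2$. It stays nonzero after adjoining every nontrivial subgroup that does not contain $\POm_n^\epsilon(q)$.
\end{abstract}

\maketitle

\part{The problem and its background}

\section{Introduction: Context and the main theorems}

For a finite group $G$, let $\A_p(G)$ be the poset of nontrivial elementary abelian $p$-subgroups, and $\LL(G)$ the poset of all nontrivial proper subgroups.

Quillen \cite{Qui} conjectured that $\A_p(G)$ is non-contractible when $O_p(G)=1$. Aschbacher and Smith \cite{AS} attacked this by propagating homology from a subgroup up to $G$. Piterman and Smith \cite{PS} made that method more flexible by using replacement-posets; see also \cite{DR,Pit}. A proof of the full conjecture, in its rational-homology form, is given in the recent preprint \cite{OAI}.

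The corresponding problem for coset posets is settled too \cite{SW,GSW}. For the subgroup lattice itself, it appears to be open:

\medskip
\noindent (Lat)\quad If $G$ is a nonabelian simple group, is $\tH_*(\LL(G),\QQ)\neq0$?
\medskip

Kratzer and Th\'evenaz \cite{KT} determined the homotopy type of $\LL(G)$ for solvable $G$. For minimal simple, symmetric and alternating groups, see \cite{Sh1,Sh2,KrL}. Simplicity matters in (Lat): Pierro \cite{Pie} found almost-simple groups $\mathrm{PGL}_2(q)$ whose poset $\LL$ is contractible. We know of no published answer for orthogonal or unitary groups of unbounded dimension.

\subsection*{The results}
Throughout the paper we assume:

\medskip
\noindent (Hq)\quad $q=p^f$, where $p$ is an odd prime and $f\geq3$.
\medskip

\noindent No relation between $q$ and the dimension is required.

\begin{theorem}\label{main}
Assume (Hq), and let $n\geq3$. Then:
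\begin{enumerate}
\item $\tH_{n-2}\bigl(\LL(\POm_n^\epsilon(q)),\QQ\bigr)\neq0$ for each type $\epsilon$;
\item $\tH_{n-1}\bigl(\LL(\PSU_n(q)),\QQ\bigr)\neq0$.
\end{enumerate}
In particular, none of these posets is contractible.
\end{theorem}

For a nondegenerate orthogonal space $V$, let $\X(V)$ be the poset of nontrivial subgroups of the projective similarity group that do not contain $\POm(V)$. It contains both $\A_2(\PO(V))$ and $\LL(\POm(V))$. Part (1) above follows from:

\begin{theorem}\label{survive}
Assume (Hq), and let $V$ have dimension $n\geq3$ over $\F_q$. Some nonzero class in $\tH_{n-2}(\X(V),\QQ)$ is represented by a cycle of $\A_2(\PO(V))$, and also by a cycle of $\LL(\POm(V))$.
\end{theorem}

For these groups, this goes beyond the conclusion of Quillen's Conjecture:

\begin{corollary}
Every poset between $\A_2(\PO(V))$ and $\X(V)$ has nonzero rational homology in degree $n-2$. Examples are the posets of nontrivial abelian, nilpotent, or solvable subgroups of $\PO(V)$.

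Moreover, $\tH_{n-2}(\A_2(\PO(V)),\QQ)$ is not spanned by classes from subgroups $H$ with $\POm(V)\not\leq H$.
\end{corollary}

The last assertion holds because $\A_2(H)$ lies in the cone $\X(V)_{\leq H}$.

\begin{remark}[What is not proved]
We fall short of answering (Lat) for all simple groups. We do not treat the symplectic and exceptional families, characteristic $2$, or fields of order $p$ or $p^2$.
\end{remark}

\subsection*{The method}
Two usual tools are unavailable. Fixed points of subgroups give no information: if $G$ is simple and $1<H<G$, then $K\leq KH\geq H$ contracts $\LL(G)^H$. Also, the maximal subgroups of classical groups of large dimension are not explicitly known.

\begin{remark}[Strategy]
We lower the dimension one step at a time, by sending $H$ to the group that the stabilizer $H_{\gen e}$ of a nonsingular line induces on $e^\perp$. This map is needed only on subgroups that contain the reflection in $e$ or stabilize $\gen e$. So the unknown maximal subgroups play no part.

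The difficulty is that a subgroup properly containing that reflection can have trivial image. We therefore pass to a replacement-poset, in which a subgroup carries some extra rank-one operators.
\end{remark}

Cycles built from orthogonal decompositions are familiar from work on Quillen's Conjecture \cite{AS,DR,PW}, and spheres built from irredundant generating sets are standard. Our contribution is a way to detect them in the whole lattice. We do not use Quillen's Conjecture. The orthogonal case does not use the classification of finite simple groups.

\begin{remark}[Plan of the paper]
Section \ref{prelim} collects quoted results. Sections \ref{pairs}--\ref{three} construct the replacement-poset and detect spheres in it. Sections \ref{orth} and \ref{unit} treat the two families of groups.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection*{Posets}
Homology is reduced and rational. Order-preserving maps $g\leq g'$ are homotopic \cite{Qui}. For a finite set $J$, write $B(J)$ for the poset of nonempty proper subsets of $J$. It is a sphere of dimension $|J|-2$.

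Let $\C$ be a subset of a finite poset $X$, which we call a \emph{core}. Its \emph{neighbors} are the members of $X-\C$ comparable with some member of $\C$. They form a poset $\N$.

\begin{lemma}\label{core}
There is a homomorphism $\partial:\tH_k(X)\to\tH_{k-1}(\N)$ with the following property. Let $g:B(J)\to X$ be order-preserving, with $g^{-1}(\C)=\{b\}$, where $b$ is minimal or maximal in $B(J)$. Then
\[
\partial\, g_*[B(J)]=\pm g_*[\mathrm{Lk}(b)].
\]
\end{lemma}

\begin{proof}
Every chain lies in $X-\C$ or in $\C\cup\N$, and these subposets meet in $\N$. Take the Mayer--Vietoris connecting map. The map $g$ sends $B(J)-\{b\}$ into the first subposet and the star of $b$ into the second. Now use naturality.
\end{proof}

\subsection*{Orthogonal groups}
Let $V$ be an $\F_q$-space of dimension $n\geq3$, with a nondegenerate symmetric bilinear form. Write $\GO(V)$ for its group of similarities and $Z$ for the scalars. We identify $\X(V)$ with the poset of subgroups $H$ satisfying $Z<H\leq\GO(V)$ and $\Omega(V)\not\leq H$.

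For a nonsingular vector or line $v$, let $\varepsilon_v$ be the orthogonal projection onto it, and let $r_v=1-2\varepsilon_v$. A \emph{root} of $H$ is a nonsingular line $v$ with $r_v\in H$. For $Y\subseteq\End(V)$, write $\F_p[Y]$ for the unital subring generated by $Y$. Isometries of a nondegenerate subspace are extended by the identity on its orthogonal complement.

We use these standard facts freely (see \cite[Ch.~2]{KL}). The group $\Omega(V)$ is perfect and absolutely irreducible, and its traces generate $\F_q$. It is transitive on the vectors of each nonzero norm. For a reflection $r$, the $\Omega(V)$-conjugates of $r$ generate $\Omega(V)\gen r$.

\begin{theorem}[Zalesskii--Serezhkin \cite{ZS}, Wagner \cite{Wag}]\label{refl}
Assume (Hq). Let $N\leq\OO(V)$ be irreducible and generated by reflections. If the traces of $N$ generate $\F_q$, then $\Omega(V)\leq N$.
\end{theorem}

This is read off from their classification. Apart from the orthogonal groups over finite fields, the listed groups of dimension at least $3$ that preserve a symmetric form have all their traces in $\F_{p^2}$.

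\begin{theorem}[Dickson; see {\cite[II.8.27]{Hup}}]\label{dickson}
Assume (Hq) and $n=3$. An irreducible subgroup of $\SO(V)\cong\mathrm{PGL}_2(q)$ that does not contain $\Omega(V)$ has even order, and its traces lie in a proper subfield of $\F_q$.
\end{theorem}

Indeed such a subgroup is $\mathrm{Alt}_4$, $\mathrm{Sym}_4$, $\mathrm{Alt}_5$, or a subfield subgroup.

\part{A technique for detecting spheres}

\section{The replacement-poset of closed pairs}\label{pairs}

By a \emph{rank-one operator} we always mean a self-adjoint one. It has the form $s(x)=c(x,v)v$ with $c\neq0$ and $v\ne0$. We call $\gen v$ its \emph{line}, and we call $s$ singular if that line is singular.

If $s$ is nonsingular, some power of $s$ equals $\varepsilon_v$. If $a$ is self-adjoint and $av\neq0$, then $asa$ is a rank-one operator with line $\gen{av}$.

\begin{definition}[Closed pairs]
A \emph{pair} $(H,S)$ consists of a group $Z\leq H\leq\GO(V)$ and a set $S$ of singular rank-one operators, invariant under conjugation by $H$. Put
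\[
A(H,S)=\F_p[\,S,\ \varepsilon_x: x\text{ a root of }H\,].
\]
The pair is \emph{closed} if each rank-one operator in $A(H,S)$ either belongs to $S$ or has a root of $H$ as its line. It is \emph{proper} if $\Omega(V)\not\leq H$. The \emph{trivial} pair is $(Z,\emptyset)$.

Let $\PP(V)$ be the poset of nontrivial proper closed pairs, ordered by inclusion in both coordinates.
\end{definition}

The largest pair is closed, and so is any intersection of closed pairs. Hence every pair has a smallest closed pair $\cl(H,S)$ above it, and $\cl$ is order-preserving.

\begin{example}\label{stab}
Let $0\neq U<V$. Take the stabilizer of $U$ in $\GO(V)$, with all the singular rank-one operators that preserve $U$. The associated algebra preserves $U$, so this pair is closed. It is also proper.
\end{example}

\begin{proposition}\label{proper}
If $(H,S)$ is proper and $\F_p[S]\neq\End(V)$, then $\cl(H,S)$ is proper.
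\end{proposition}

\begin{proof}
If $S\neq\emptyset$, put $Y=S$. Otherwise put $Y=\{\varepsilon_x:x\text{ a root of }H\}$. If $Y$ is empty, the pair is already closed, so assume it is not.

Set $A=\F_p[Y]$. Then $A\neq\End(V)$, by hypothesis when $Y=S$ and by Theorem \ref{refl} otherwise. It suffices to find a proper closed pair above $(H,S)$.

If $H$ and $Y$ preserve a common nonzero proper subspace, use Example \ref{stab}. So suppose they do not. Then the lines of $Y$ span $V$. Join two of these lines when they are not orthogonal. The connected components span the summands of a decomposition $V=V_1\perp\dots\perp V_k$, which $H$ permutes transitively.

\smallskip
\textbf{Case 1: $k=n$.} All lines of $Y$ are nonsingular, so $S=\emptyset$ and the $V_i$ are all the roots of $H$. The algebra $A(H,\emptyset)$ is diagonal, so the pair is closed.

\smallskip
\textbf{Case 2: $1<k<n$.} Let $M$ be the stabilizer of the set $\{V_1,\dots,V_k\}$. Let $T$ consist of the singular rank-one operators preserving each $V_i$. Since $\dim V_i\geq2$, every reflection in $M$ preserves each $V_i$. Hence so does $A(M,T)$, and $(M,T)$ is closed.

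The reflections of $M$ generate a nontrivial reducible normal subgroup of $M$. Thus $\Omega(V)\not\leq M$.

\smallskip
\textbf{Case 3: $k=1$.} Products along paths in our graph show that $\F_qA=\End(V)$. So $A$ has zero radical, and its center is a subfield $\F_{q_0}$ of $\F_q$. It follows that $A$ is simple and $A\otimes_{\F_{q_0}}\F_q=\End(V)$. Thus $A\cong M_n(\F_{q_0})$, with $q_0<q$.

Let $M=N_{\GO(V)}(A)$, and let $T$ consist of the singular rank-one operators in $A$. By Skolem--Noether, $M\leq ZA^\times$.

Suppose a reflection $r\in M$ equals $\lambda g$ with $g\in A$. Then $\lambda^{-1}$ is an eigenvalue of $g$ of multiplicity $n-1>n/2$, so it lies in $\F_{q_0}$. Therefore $r\in A$, and $A(M,T)\subseteq A$. The line of any nonsingular rank-one operator in $A$ is a root of $M$. So $(M,T)$ is closed.

If the perfect group $\Omega(V)$ lay in $M$, it would lie in $A^\times$ and have traces in $\F_{q_0}$. So $(M,T)$ is proper.
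\end{proof}

In particular, $H\mapsto\cl(H,\emptyset)$ is a poset map $\X(V)\to\PP(V)$.

\section{Lowering the dimension}\label{lower}

In this section $n\geq4$. Fix a nonsingular vector $e$, and put $V'=e^\perp$. Say that a pair $(H,S)$ is \emph{split} if $H$ stabilizes $\gen e$ and all lines of $S$ lie in $V'$.

\begin{lemma}\label{over}
If $(H,S)\in\PP(V)$ and $\Omega(V')\leq H$, then $(H,S)$ is split.
\end{lemma}

\begin{proof}
Suppose $H$ moves $\gen e$ to a different line $\gen{e'}$. Then $H$ contains
\[
K=\gen{\Omega(e^\perp),\Omega(e'^\perp)}.
\]
The space $\gen{e,e'}^\perp$ has dimension at least $2$, and its radical has dimension at most $1$. So it contains a nonsingular vector $x$.

The reflection $r_x$ normalizes both generating subgroups of $K$. The group $K\gen{r_x}$ is generated by reflections and is irreducible, and its traces generate $\F_q$. By Theorem \ref{refl} it contains $\Omega(V)$. Since $\Omega(V)$ is perfect, it lies in $K$, contrary to properness. So $H$ stabilizes $\gen e$, and every other root of $H$ lies in $V'$.

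Now suppose that $s\in S$ has its line outside $V'$. Write $s(x)=c(x,v)v$, where $v=e+u$ with $u\in V'$ and $(u,u)=-(e,e)$. Choose $\mu\neq\pm1$ such that
\[
d:=c(e,e)(1-\mu)\neq-1.
\]
The space $u^\perp\cap V'$ is nondegenerate of dimension at least $2$, so it contains a vector $y$ of norm $(1-\mu^2)(u,u)$. Some element of $\Omega(V')$ sends $u$ to $\mu u+y$. Hence $S$ contains $s'(x)=c(x,v')v'$, where $v'=e+\mu u+y$.

The operator $(1+s')s(1+s')$ has line $\gen{v+dv'}$. This line is nonsingular, so it is a root by closedness. It is neither $\gen e$ nor contained in $V'$, a contradiction.
\end{proof}

Take as core
\[
\C=\{(Z\gen{r_e},\emptyset)\}\ \cup\ \{(H,S)\in\PP(V):\Omega(V')\leq H\},
\]
and let $\N$ be its poset of neighbors.

For a pair $(H,S)$, let $H'$ be the group induced on $V'$ by $H_{\gen e}$. Let $S'$ consist of the restrictions to $V'$ of those members of $S$ whose lines lie in $V'$. Define
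\[
\rho(H,S)=\cl(H',S'),
\]
with the closure taken in $V'$. This is order-preserving.

\begin{proposition}\label{rho}
We have $\rho(\N)\subseteq\PP(V')$.
\end{proposition}

\begin{proof}
Let $(H,S)\in\N$.

\smallskip
\textbf{Claim 1.} $\rho(H,S)$ is proper.

If $\Omega(V')\leq H'$, then taking commutators gives $\Omega(V')\leq H$.

If $\F_p[S']=\End(V')$, then the ring generated by $S'$ without $1$ is a nonzero ideal of $\End(V')$, so it is all of $\End(V')$. By closedness, every nonsingular line of $V'$ is then a root of $H$. Again $\Omega(V')\leq H$.

Both cases contradict $(H,S)\notin\C$. So Proposition \ref{proper} applies.

\smallskip
\textbf{Claim 2.} $(H',S')$ is nontrivial.

Suppose it is trivial. By Lemma \ref{over} and the definition of $\N$, either $(H,S)$ is split or $r_e\in H$.

In the second case $\pi=1-\varepsilon_e$ lies in $A(H,S)$. Let $s$ be a member of $S$, or $\varepsilon_x$ for a root $x\neq\gen e$. Then $\pi s\pi$ is a rank-one operator with line in $V'$. By closedness it gives a member of $S'$ or a reflection in $H'$. So there is no such $s$. Thus $S=\emptyset$ and $\gen e$ is the only root of $H$, and the pair is split in this case too.

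A similarity that is scalar on $V'$ lies in $Z\gen{r_e}$. So $(H,S)$ is trivial or equals $(Z\gen{r_e},\emptyset)$. Neither is in $\N$.
\end{proof}

With Lemma \ref{core}, we obtain a homomorphism
\[
\rho_*\partial:\tH_{n-2}(\PP(V))\longrightarrow\tH_{n-3}(\PP(V')).
\]

\section{Dimension three, and reflection spheres}\label{three}

By Zsigmondy's theorem, there is a prime $\ell$ dividing $p^{2f}-1$ and no $p^j-1$ with $0<j<2f$. It is odd and divides $q+1$.

Let $W$ be an anisotropic plane. The group $\SO(W)$ is cyclic of order $q+1$, and each of its elements is a product of two reflections. For lines $x,y$ of $W$, write $x\sim y$ if $r_xr_y$ has order prime to $\ell$. This is an equivalence relation with more than one class. Orthogonal lines are equivalent.

\begin{lemma}\label{base}
Let $V=\gen e\perp W$, with $W$ an anisotropic plane. Take as core
\[
\C=\{(H,\emptyset)\in\PP(V): H\text{ stabilizes }W,\ H\cap\SO(W)\neq1\}.
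\]
For every neighbor $(H,S)$, the group $H$ has a root other than $\gen e$. The orthogonal projections to $W$ of all such roots are equivalent.
\end{lemma}

\begin{proof}
Since $n=3$, we have $H=Z\times H_1$ with $H_1=H\cap\SO(V)$.

If the neighbor lies below a member of $\C$, then $H_1=\gen{-r_x}$ for a line $x\leq W$, and the assertion is clear. So suppose it lies above one. Choose $1\neq t\in H\cap\SO(W)$. Note that $t$ fixes no nonzero vector of $W$.

\smallskip
\textbf{Case 1: $H$ stabilizes $W$.} As the pair is not in $\C$, there is some $s\in S$. Its line is spanned by a vector $v=e+w$ with $0\neq w\in W$. All roots other than $\gen e$ lie in $W$.

If $\gen e$ is a root, then $(1-\varepsilon_e)s(1-\varepsilon_e)$ shows that $\gen w$ is a root. If it is not, put $s'=tst^{-1}$. The singular lines $\gen v$ and $\gen{tv}$ are distinct, hence not orthogonal. So $(1+s')s(1+s')$ supplies a root.

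Let $x\leq W$ be a root not orthogonal to $w$. Then $(1-\varepsilon_x)v$ is nonsingular, so it spans a root. This root is not in $W$, so it is $\gen e$, which means $x=\gen w$. Thus the only possible roots in $W$ are $\gen w$ and its orthogonal line.

\smallskip
\textbf{Case 2: $H$ is reducible and does not stabilize $W$.} Then $H$ stabilizes a line $z\neq\gen e$. As $t$ stabilizes $z$, we get $t|_W=-1$ and $z\leq W$. So $r_e=-t\in H$, and a conjugate of $\gen e$ is another root.

Every root equals $z$ or lies in $z^\perp$. The projections in question are therefore among the two orthogonal lines $z$ and $z^\perp\cap W$.

\smallskip
\textbf{Case 3: $H$ is irreducible.} By Theorem \ref{dickson}, $H_1$ contains an involution, which is the negative of a reflection. By irreducibility, some root differs from $\gen e$. Also the traces of $A=\F_p[H_1]$ lie in a proper subfield $\F_{q_0}$.

Averaging over $\gen t$ gives $\varepsilon_e\in A$. Let $x\neq\gen e$ be a root, with projection $\bar x\leq W$. Some power of $(1-\varepsilon_e)\varepsilon_x(1-\varepsilon_e)$ equals $\varepsilon_{\bar x}$, so $r_{\bar x}\in A$.

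For two such roots $x,y$, the rotation $r_{\bar x}r_{\bar y}$ has trace in $\F_{q_0}$. Its order then divides $q_0^2-1$, which is prime to $\ell$.
\end{proof}

Lemma \ref{base} assigns an equivalence class $\kappa(H,S)$ to each neighbor. Comparable neighbors share a root other than $\gen e$. So $\kappa$ is constant on connected components of $\N$.

\begin{definition}[Admissible bases]
Let $v_1,\dots,v_n$ be a basis of $V$ consisting of nonsingular vectors. Its \emph{reflection sphere} is the map
\[
R:B(\{1,\dots,n\})\to\X(V),\qquad R(I)=Z\gen{r_{v_i}:i\in I}.
\]
The group $R(I)$ stabilizes $W_I=\gen{v_i:i\in I}$, so it does lie in $\X(V)$. We define \emph{admissible} bases recursively.
\begin{itemize}
\item For $n=3$: two of the vectors span inequivalent lines of an anisotropic plane $W$, and the third is not orthogonal to $W$.
\item For $n\geq4$: the vector $v_1$ is not orthogonal to all the others, and the projections of $v_2,\dots,v_n$ form an admissible basis of $v_1^\perp$. In particular these projections are nonsingular.
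\end{itemize}
\end{definition}

\begin{theorem}\label{sphere}
The reflection sphere of an admissible basis is nonzero in $\tH_{n-2}(\X(V))$.
\end{theorem}

\begin{proof}
Put $g(I)=\cl(R(I),\emptyset)$. We show by induction on $n$ that $g$ is nonzero in $\tH_{n-2}(\PP(V))$.

Let $n=3$, and number the vectors so that $W=\gen{v_1,v_2}$. Use the core of Lemma \ref{base}. No singular rank-one operator preserves $W$, so Example \ref{stab} gives $g(\{1,2\})\in\C$. The pairs $g(\{1\})$ and $g(\{2\})$ are not in $\C$. Nor is any $g(I)$ with $3\in I$, since $r_{v_3}$ moves $W$.

By Lemma \ref{core}, $\partial$ sends our class to $\pm\bigl(g(\{1\})-g(\{2\})\bigr)$. This is nonzero in $\tH_0(\N)$, because $\kappa$ separates the two points.

Now let $n\geq4$, and use the core of Section \ref{lower} with $e=v_1$. We have $g(I)=(Z\gen{r_e},\emptyset)$ exactly when $I=\{1\}$.

By Example \ref{stab}, the group in $g(I)$ stabilizes $W_I$. If this group contained $\Omega(V')$, then $W_I$ would be $\gen e$ or $V'$. The first means $I=\{1\}$, and admissibility excludes the second. So $\{1\}$ is the only element mapped into $\C$.

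Its link consists of the sets $\{1\}\cup I$ with $I\in B(\{2,\dots,n\})$. Let $g'$ be the map defined like $g$ from the projected basis of $V'$. For $i\in I$, the operator $(1-\varepsilon_e)\varepsilon_{v_i}(1-\varepsilon_e)$ shows that the projection of $v_i$ spans a root of the group in $g(\{1\}\cup I)$. Hence
\[
\rho\bigl(g(\{1\}\cup I)\bigr)\geq g'(I).
\]
So $\rho_*\partial$ sends the class of $g$ to that of $g'$, up to sign. The latter is nonzero by induction.
\end{proof}

\part{Applications to subgroup lattices}

\section{The orthogonal groups}\label{orth}

Choose inequivalent lines in an anisotropic plane. They are not orthogonal, so we can write them as $\gen a$ and $\gen{a+a'}$ with $a\perp a'$. For the rest of the paper put
\[
\alpha=(a,a),\qquad \alpha'=(a',a').
\]
The scalars $\alpha$, $\alpha'$ and $\alpha+\alpha'$ are nonzero.

\begin{lemma}\label{star}
The space $V$ has an admissible basis for which every $W_I$ is nondegenerate.
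\end{lemma}

\begin{proof}
Choose $\gamma\notin\{0,\alpha',\alpha+\alpha'\}$. Then choose $\beta\neq0$ such that $\F_p\beta$ misses the set
\[
D=\{\alpha'-\gamma,\ \alpha',\ \alpha+\alpha'-\gamma,\ \alpha+\alpha'\}.
\]
This excludes at most $4(p-1)<(q-1)/2$ nonzero values. So $\beta$ can be taken in either square class.

Consider a space with an orthogonal basis $u_1,\dots,u_n$ of norms
\[
\underbrace{\beta,\dots,\beta}_{n-3},\ \gamma,\ \alpha,\ \alpha'-\gamma.
\]
For odd $n$ there is only one similarity class of forms. For even $n$, the choice of $\beta$ gives both discriminants. So we may take this space to be $V$.

Put $v_i=u_i$ for $i<n$, and $v_n=u_1+\dots+u_n$. If $n\notin I$, then $W_I$ is nondegenerate. If $n\in I$, then $W_I$ has an orthogonal basis made of the $u_i$ with $i\in I-\{n\}$ and the sum of the remaining $u_i$. The norm of this sum lies in $D+\F_p\beta$, so it is nonzero.

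For $n\geq4$, projection to $v_1^\perp$ gives the same configuration with $u_1$ deleted. In dimension $3$ we reach
\[
u_{n-2},\qquad u_{n-1},\qquad u_{n-2}+u_{n-1}+u_n.
\]
The last two vectors have the same Gram matrix as $a,a+a'$, and the first is not orthogonal to their span. So the basis is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{survive}, and hence of Theorem \ref{main}(1)]
Take the basis of Lemma \ref{star}, and put $B=B(\{1,\dots,n\})$. For $I\in B$, let $z_I$ be the involution acting as $-1$ on $W_I$ and as $1$ on $W_I^\perp$. For a nonempty chain $\sigma$ of $B$, set
\[
E(\sigma)=\gen{z_I:I\in\sigma},\qquad C(\sigma)=C_{\OO(V)}(E(\sigma)).
\]
The image of $E(\sigma)$ in $\PO(V)$ is nontrivial and elementary abelian. The group $C(\sigma)$ is reducible.

Also $C(\sigma)$ contains all sign changes of some orthogonal basis. These give a subgroup of order $2^{n-1}$ in $\PO(V)$. The index $|\PO(V):\POm(V)|$ is at most $4$, and equals $2$ when $n=3$. Therefore $C(\sigma)\cap\Omega(V)$ is not scalar.

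Let $Q$ be the poset of pairs of nonempty chains $\tau\subseteq\sigma$, where $(\tau,\sigma)\leq(\tau',\sigma')$ means $\tau\subseteq\tau'$ and $\sigma'\subseteq\sigma$. This is the interval subdivision of the barycentric subdivision of $B$. The map $(\tau,\sigma)\mapsto\min\sigma$ is a homotopy equivalence $Q\to B$.

We have four order-preserving maps $Q\to\X(V)$, sending $(\tau,\sigma)$ to
\[
R(\min\sigma),\qquad ZE(\tau),\qquad Z\bigl(C(\sigma)\cap\Omega(V)\bigr),\qquad ZC(\sigma).
\]
Each of the first three lies below the fourth, so all four are homotopic. The first is nonzero in degree $n-2$ by Theorem \ref{sphere}. The second takes values in $\A_2(\PO(V))$, and the third in $\LL(\POm(V))$.
\end{proof}

\section{Propagating to the unitary groups}\label{unit}

Let $V$ be an orthogonal $n$-space over $\F_q$. Extend its form to a Hermitian form $h$ on $U=V\otimes\F_{q^2}$. Let $\widehat Z$ be the scalars of $\GU(U)$, and write $\Omega=\Omega(V)$ and $G=\PSU(U)$. Put
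\[
\Y=\{H:\widehat Z<H\leq\GU(U),\ \SU(U)\not\leq H\}.
\]
We have $\F_p[\Omega]=\End(V)$. By Skolem--Noether and uniqueness of the invariant form, the normalizer of $\Omega$ in $\mathrm{GL}(U)$ is $\F_{q^2}^\times\GO(V)$.

\begin{lemma}\label{uover}
If $\Omega\leq H\in\Y$, then $H$ normalizes $\Omega$.
\end{lemma}

\begin{proof}
Let $M$ be a maximal subgroup of $\SU(U)$ containing $H\cap\SU(U)$, with image $\overline M$ in $G$. Since $q\geq27$, the order formulas give $|\overline M|^3\geq|\POm(V)|^3\geq|G|$.

Alavi and Burness \cite{AB} classify the maximal subgroups satisfying this bound. For our $q$, each such $M$ is of one of these kinds:
\begin{itemize}
\item a reducible subgroup;
\item the stabilizer of a decomposition into at most three summands;
\item an extension-field subgroup;
\item a subgroup of type $\GU_n(q_0)$, $\mathrm{Sp}_n(q)$ or $\OO_n(q)$.
\end{itemize}
The first three kinds cannot contain the perfect, absolutely irreducible group $\Omega$. Traces exclude $\GU_n(q_0)$, since $q$ is an odd proper power of $q_0$. Uniqueness of the invariant bilinear form excludes $\mathrm{Sp}_n(q)$.

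So the last term of the derived series of $M$ is $\Omega(V_1)$, for an $\F_q$-form $V_1$ of $U$. Comparing enveloping algebras and invariant forms gives $\Omega(V_1)=\Omega$. Hence $\Omega$ is also the last term of the derived series of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
\textbf{Step 1: A cycle of $n+1$ vectors.}
We choose $V$ to have an orthogonal basis $u_1,\dots,u_n$ of nonzero norms $b_i$, with $b_{n-2}=\alpha$ and $b_{n-1}=\alpha'$. Choose $b_n$, and then $b_{n-3},\dots,b_1$, so that
\[
b_{i-1}+b_i\neq0,\qquad b_{i-1}b_i+b_{i-1}b_{i+1}+b_ib_{i+1}\neq0
\]
whenever the indices make sense. Each choice has to avoid at most three values.

Put $v_1=u_1$, and $v_i=u_{i-1}+u_i$ for $i\geq2$. These vectors are nonsingular, and any two span a nondegenerate plane. Their non-orthogonality graph is a path.

Projection to $v_1^\perp$ gives the same configuration with $u_1$ deleted. In dimension $3$ its first two vectors have the Gram matrix of $a,a+a'$. So the basis is admissible.

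Let $v_i^*$ be the dual basis. The corner entry $(v_1^*,v_n^*)$ of the inverse of the tridiagonal Gram matrix is nonzero. Set
\[
v_0=v_1^*+\lambda v_n^*,\qquad \lambda^{q+1}=1,\quad \lambda\notin\F_q.
\]
Then $h(v_0,v_0)$ is a nonconstant affine function of $\lambda+\lambda^q$, which takes $(q-1)/2$ values. Choose $\lambda$ so that $h(v_0,v_0)$ differs from $0$, $(v_1,v_1)^{-1}$ and $(v_n,v_n)^{-1}$.

Now any two of $v_0,\dots,v_n$ span a nondegenerate plane. Their non-orthogonality graph is a cycle of length $n+1$.

\smallskip
\textbf{Step 2: A sphere in $\Y$.}
Let $r_i$ and $z_{ij}$ be the unitary involutions whose $(-1)$-eigenspaces are $\gen{v_i}$ and $\gen{v_i,v_j}$. Put $I_0=\{1,\dots,n\}$. Define an order-preserving map on $B(\{0,\dots,n\})$ by
\[
g(I_0)=\widehat Z\,\OO(V),\qquad g(I)=\gen{\widehat Z,\ r_i,\ z_{ij}:i,j\in I}\quad(I\neq I_0).
\]
If the vectors indexed by $I$ do not span $U$, then $g(I)$ is reducible. Otherwise they form a basis whose graph is a path. Rescaling along this path makes their Gram matrix $\F_q$-valued. So $g(I)\leq\widehat Z\,\OO(V_I)$ for an $\F_q$-form $V_I$. In all cases $g(I)\in\Y$.

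\smallskip
\textbf{Step 3: The sphere is nonzero.}
Take as core $\C=\{H\in\Y:\Omega\leq H\}$, which is upward-closed. By Lemma \ref{uover}, every neighbor lies in $\F_{q^2}^\times\GO(V)$. So
\[
H\longmapsto H^\flat=\F_{q^2}^\times H\cap\GO(V)
\]
is a poset map $\N\to\X(V)$.

The reflection $r_0$ does not normalize $\Omega$. Otherwise the eigenvalue argument of Proposition \ref{proper}, Case 3, would show that $r_0$ preserves $V$. Then $\gen{v_0}$ would contain a nonzero vector of $V$, contrary to $\lambda\notin\F_q$.

By Lemma \ref{uover}, no $g(I)$ with $0\in I$ lies in $\C$. For $I\subsetneq I_0$ the group $g(I)$ is reducible. Hence $g^{-1}(\C)=\{I_0\}$.

On the link $B(I_0)$ we have $g(I)^\flat\geq R(I)$. By Lemma \ref{core} and Theorem \ref{sphere}, $g$ is nonzero in $\tH_{n-1}(\Y)$.

\smallskip
\textbf{Step 4: Moving the class into $\LL(G)$.}
Let $\Y_0$ consist of the $H\in\Y$ with $H\cap\widehat Z\,\SU(U)>\widehat Z$. Intersection with $\widehat Z\,\SU(U)$ is a deformation retraction of $\Y_0$ onto $\LL(G)$.

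Each $z_{ij}$ is a nonscalar element of $\SU(U)$. So $g(I)\in\Y_0$ whenever $|I|\geq2$.

Suppose $K=g(\{i\})\notin\Y_0$. The part of our cycle passing through $K$ is a cone $K*y$, where $y$ is the image of the fundamental cycle of the link of $\{i\}$. For $I$ in that link,
\[
g(I)\ \geq\ C_{g(I)}(r_i)\ \leq\ C_{\GU(U)}(r_i).
\]
All three groups contain $K$ and some $z_{ij}$, so they lie in $(\Y_0)_{>K}$. Thus $y$ bounds a chain $c$ in that poset. The cone $K*c$ shows that replacing $K*y$ by $c$ does not change the homology class.

After doing this for each such $i$, we have a cycle of $\Y_0$ that is nonzero in the homology of $\Y$. Therefore $\tH_{n-1}(\LL(G))\cong\tH_{n-1}(\Y_0)\neq0$.
\end{proof}

\begin{remark}[Obstructions in the remaining cases]
Proposition \ref{proper} can fail without (Hq). Over $\F_p$, an irreducible Weyl group spans $\End(V)$, so its closure is not proper. Over $\F_{p^2}$ the same can happen for types $H_3$ and $H_4$. In characteristic $2$ there is no orthogonal projection onto a line. These cases, and the symplectic and exceptional families, need further ideas.
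\end{remark}

\end{document}
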